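\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pr}{\mathrm{pr}}

\title{Coupled cell networks have finitely many\\ generic steady state bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The generic steady state bifurcations of a coupled cell network can be highly degenerate, and they have been classified only for small or specially structured networks. We prove that a finite classification exists for every network. In any given number of parameters, a network has only finitely many generic local bifurcation diagrams, up to homeomorphisms that preserve the synchrony and the linear stability of all equilibria. These diagrams are structurally stable and are determined by a Taylor polynomial of explicitly bounded degree. No condition is imposed on the architecture, the cell dimensions or the critical eigenvalue. For one parameter and $N$ cells, we show moreover that at most $2^N$ branches emerge on either side of a generic bifurcation, and that their growth exponents are rational and at least $2^{-N}$. The first bound is sharp and the second is sharp up to a factor of two.
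\end{abstract}

\section{Introduction}
Many models in biology, physics and engineering consist of units that influence each other along the arrows of a graph. The theory of coupled cell networks asks what the graph alone implies about the dynamics \cite{GSbook}, \cite{GST}. One of its central aims is to find out which bifurcations should be expected in a given network.

The systems that we study are parameter dependent differential equations
\begin{align}\label{intro}
\dot x_i=f_{\tau(i)}(x_{\sigma_1(i)},\ldots,x_{\sigma_n(i)};\lambda)\quad\mbox{for}\ 1\leq i\leq N\ \mbox{and}\ \lambda\in\R^k .
\end{align}
Here $\sigma_1(i)=i$ and $\sigma_2(i),\ldots,\sigma_n(i)$ are the cells that feed cell $i$. Cells of the same type $\tau(i)$ obey the same response function, which may be symmetric in some of its arguments.

This repetition of response functions has drastic consequences. Generic one-parameter families of the form (\ref{intro}) can have nilpotent linearizations \cite{LG}, branches that grow like high roots of $\lambda$ \cite{amplified}, \cite{RSff}, and synchrony that breaks only at high order in $\lambda$ \cite{reluctant}. Generic bifurcations have been worked out for networks with few cells \cite{ADS}, \cite{LG}, \cite{RS}, for feedforward networks \cite{amplified} and for fully inhomogeneous networks \cite{Gandhi}. For regular networks with scalar cells and a simple critical eigenvalue, Stewart and Golubitsky \cite{SG} proved that the generic bifurcation is finitely determined, although its low order terms may all be forced to vanish. See \cite{Stewart} for higher-dimensional cells and \cite{Soares} for branching results at semisimple eigenvalues.

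A general approach was proposed by Rink and Sanders \cite{RS}. They showed that homogeneous networks have a semigroup of hidden symmetries and that, under a multiplicity condition, generic one-parameter bifurcations occur along absolutely indecomposable representations. They used this to list the generic bifurcations of the monoid networks with two or three cells. The multiplicity condition was later removed \cite{Schwenker}, more parameters were allowed \cite{NR}, and a center manifold theorem was added \cite{NRS}. These results identify the space on which the bifurcation equation lives. They leave open whether the solutions of that equation can be classified, whether they are stable under perturbation, and even whether they are governed by finitely many Taylor coefficients.

For equations without structure, such questions are answered by the topological stability theory of Thom and Mather \cite{GWPL}, \cite{Mnotes}. For one-parameter families with a group of symmetries they were answered by Field \cite{Field89}, using equivariant transversality \cite{Bierstone}, \cite{Field77}. Neither theory applies to (\ref{intro}). Very few coordinate changes respect a network \cite{GScoord}, and network vector fields need not be the equivariants of any group. Moreover, the cells evaluate one function at several points, and these points collide exactly when synchrony breaks.

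We show here that the answer is nevertheless affirmative, for every network and every number of parameters. There is a finite list of polynomial families such that, near each of its equilibria, the bifurcation diagram of a generic family is equivalent to one from the list. The equivalence preserves which cells are synchronous and how many eigenvalues are stable, unstable and zero. Generic diagrams are finitely determined, and they are structurally stable both locally and globally (Theorems \ref{main} and \ref{global}). We also bound how degenerate they can be. With one parameter, the number of branches and their growth rates are controlled by the size of the largest synchronous cluster, whatever the graph and the dimension of the cells (Theorem \ref{onepar}). All these results concern equilibria. We make no claim about periodic or connecting orbits.

The main idea is to do without coordinate changes. We prove that a smooth family can be replaced locally by a family of polynomial responses of bounded degree that has \emph{exactly} the same equilibria and the same Jacobians at them. Every generic diagram is then a transversal slice of one semialgebraic object. The tools are Mather's division theorem \cite{Mdiv} and stratification theory. Defining general position by a stratification of a universal variety is an idea of Thom, Mather, Bierstone and Field. Polynomial interpolation, which we use to deal with colliding points, has served a similar purpose in the study of random fields \cite{AL}, \cite{GassS}.

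We proceed as follows. Section \ref{secnet} introduces bifurcation diagrams and states the two main theorems. In Section \ref{secloc} we move an arbitrary equilibrium to the origin, and in Section \ref{secred} we prove the reduction to polynomials. Section \ref{secuniv} describes the diagram of the family of all polynomial responses. In Section \ref{secgp} we define general position and show that it is generic, after which the main theorems are proved in Section \ref{secproofs}. Section \ref{secone} treats one-parameter families and the sharpness of our bounds.

\section{Networks and their bifurcation diagrams}\label{secnet}
We start by fixing the class of systems and the meaning of the word ``classification''.

\begin{definition}
A \emph{network} consists of cells $1,\ldots,N$ with state spaces $V_i=\R^{D_i}$, divided into \emph{types}, together with the following data.
\begin{itemize}
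\item Each cell $i$ of type $\tau$ has a list of inputs $\sigma_1(i),\ldots,\sigma_{n_\tau}(i)$, with $\sigma_1(i)=i$ and with repetitions allowed. The space $V_{\sigma_j(i)}$ depends only on $\tau$ and $j$.
\item Each type has a group $G_\tau$ of permutations of the factors of $U_\tau:=V_{\sigma_1(i)}\times\cdots\times V_{\sigma_{n_\tau}(i)}$. It fixes the first factor and interchanges only equal spaces.
\end{itemize}
A \emph{response} $f$ is a collection of smooth $G_\tau$-invariant maps $f_\tau$ from $U_\tau$ to its first factor. It defines a vector field $\gamma_f$ on $X:=V_1\times\cdots\times V_N$ by
$$(\gamma_f)_i:=f_{\tau(i)}\circ\pi_i,\quad\mbox{where}\ \pi_i(x):=(x_{\sigma_1(i)},\ldots,x_{\sigma_{n_\tau}(i)}).$$
A \emph{family} is a response $f_\lambda$ that depends smoothly on $\lambda\in\R^k$. Responses and families carry the topology of uniform convergence of each derivative on compact sets.
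\end{definition}

This covers the finite networks of the groupoid formalism \cite{GST}. With one type and a trivial group, it covers the monoid networks and fundamental networks of \cite{RS}.

We write $D:=\dim X$ and $\nu:=\max_\tau\dim U_\tau$, and we denote the scalar coordinates on $X$ by $\xi_1,\ldots,\xi_D$. Any polynomial $\varphi:\R\to\R$ gives a response $\widehat\varphi$, which applies $\varphi$ to each coordinate of the first input. Thus $\gamma_{\widehat\varphi}=(\varphi(\xi_1),\ldots,\varphi(\xi_D))$.

\begin{example}\label{running}
As a running example we take $N\geq2$ scalar cells of one type, with equations
\begin{align*}
\dot x_1&=f_\lambda(x_1,x_1,x_2),\\
\dot x_2&=f_\lambda(x_2,x_1,x_2),\\
\dot x_i&=f_\lambda(x_i,x_{i-1},x_{i-1})\quad\mbox{for}\ 3\leq i\leq N,
\end{align*}
where $f_\lambda$ is symmetric in its last two arguments. At a fully synchronous equilibrium, $\partial_1f_\lambda$ is an eigenvalue of multiplicity at least $N-1$. A single parameter suffices to make it vanish.
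\end{example}

\begin{definition}
The \emph{label} of a zero $x$ of $\gamma_f$ consists of its synchrony pattern $\{(i,j)\,|\,x_i=x_j\}$ and of the numbers of eigenvalues of $D\gamma_f(x)$ that have positive real part, that have negative real part, and that are zero. The \emph{diagram} of a family $f$ is the labeled set
$$Z_f:=\{(x,\lambda)\in X\times\R^k\,|\,\gamma_{f_\lambda}(x)=0\}.$$
Its germ at a point is called a \emph{local diagram}. Two (local) diagrams are \emph{equivalent} if there is a (germ of a) homeomorphism between them that preserves all labels and covers a (germ of a) homeomorphism of the parameter space.
\end{definition}

Our first main result is the following. It involves the constants
\begin{align}\label{constants}
M:=(k+1)^D,\qquad e:=2DM,\qquad d:=(\nu+1)e .
\end{align}

\begin{theorem}\label{main}
Fix a network and a number of parameters $k\geq1$. There is a finite list of \emph{models}, each a polynomial family with a marked equilibrium, and for every compact $K\subset X\times\R^k$ there is an open and dense set $\cG_K$ of families, such that the following hold for all $f\in\cG_K$ and all $(y,\lambda_0)\in Z_f\cap K$.
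\begin{itemize}
\item[i)] \emph{Finiteness.} The local diagram of $f$ at $(y,\lambda_0)$ is equivalent to that of a model at its marked equilibrium.
\item[ii)] \emph{Stability.} For any neighborhood of $(y,\lambda_0)$, every family close enough to $f$ has an equivalent local diagram at some point of that neighborhood.
\item[iii)] \emph{Determinacy.} If $g$ is a family such that $\gamma_g$ and $\gamma_f$ have the same Taylor polynomial of degree $d+1$ at $(y,\lambda_0)$, then their local diagrams at this point are equivalent.
\item[iv)] \emph{Number of equilibria.} For each $\lambda$ near $\lambda_0$ there are at most
$$(k+1)^{\min(D,\,km)}$$
equilibria near $y$. Here $m\leq N$ is the largest number of cells of one type that share the same state at $y$.
\end{itemize}
Each model has property ii) itself, so each entry of the list occurs for an open set of families.
\end{theorem}

The second main result concerns the whole diagram over a region.

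\begin{theorem}\label{global}
Let $\Omega\subset X$ and $\Lambda\subset\R^k$ be closed balls, and consider the families without equilibria in $\partial\Omega\times\Lambda$. For an open and dense set of these families $f$, the diagram $Z_f\cap(\Omega\times\Lambda)$ is equivalent to $Z_g\cap(\Omega\times\Lambda)$ for all $g$ near $f$.
\end{theorem}

\begin{remark}
By \cite[Section 3]{RS}, the vector fields of the fundamental network of a finite monoid are precisely those that commute with its regular representation. Theorem \ref{main} thus shows that the lists found in \cite{RS} for one parameter and at most three cells have a finite counterpart for every finite monoid and every $k$.
\end{remark}

The proofs occupy the next five sections.

\section{Local networks}\label{secloc}
Near a given state, two cells of the same type may use unrelated parts of their common response function. In this section we record this by refining the types.

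Let $\bowtie$ be the synchrony pattern of some point of $X$. We put
$$Y:=\{x\in X\,|\,x_i=x_j\ \mbox{whenever}\ i\bowtie j\}$$
and let $Y^\circ\subset Y$ be the set of points whose pattern is exactly $\bowtie$. The finitely many sets $Y^\circ$ partition $X$. We do not assume that $Y$ is flow-invariant.

Write $i\sim j$ if $i$ and $j$ have the same type $\tau$ and $\pi_j=\kappa\circ\pi_i$ on $Y$ for some $\kappa\in G_\tau$. Comparing first inputs shows that $i\sim j$ implies $i\bowtie j$. Reordering the inputs of a cell by an element of $G_\tau$ changes no $\gamma_f$. We may therefore assume that all cells $i$ in a $\sim$-class $c$ have the same restriction $\pi_c:=\pi_i|_Y$.

\begin{definition}
The \emph{local network} $\cN_Y$ has the same cells and inputs as the original network. Its types are the $\sim$-classes $c$, with groups $G_c:=\{\kappa\in G_\tau\,|\,\kappa\circ\pi_c=\pi_c\}$.
\end{definition}

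Every response of the original network is also a response of $\cN_Y$. The vector space $Y$ acts on the responses of $\cN_Y$ by
\begin{align}\label{translate}
f^y_c(u):=f_c(u+\pi_c(y)),\quad\mbox{so that}\quad\gamma_{f^y}(x)=\gamma_f(x+y).
\end{align}

\begin{lemma}\label{realize}
Let $y\in Y^\circ$. Every response of $\cN_Y$ agrees near $0$ with $f^y$ for some response $f$ of the original network.
\end{lemma}
\begin{proof}
An identity $\pi_j(y)=\kappa\pi_i(y)$ is a list of equalities between cell states, so it holds at $y$ only if it holds on all of $Y$. Hence the points $\pi_c(y)$, for the classes $c$ within a type $\tau$, lie in different $G_\tau$-orbits and have stabilizers $G_c$. We can thus prescribe $G_c$-invariant germs at these points, cut them off radially and extend them $G_\tau$-invariantly.
\end{proof}

When working in $\cN_Y$ we use \emph{$Y$-labels}. These record an equality $x_i=x_j$ only if $i\bowtie j$, and they are otherwise the same as labels. They are invariant under the action (\ref{translate}). If $y\in Y^\circ$ and $x$ is small, then the label of $y+x$ for $f$ is the $Y$-label of $x$ for $f^y$. Studying $f$ near $y$ is therefore the same as studying $f^y$ near $0$.

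Finally, let $\cP_0$ be the space of polynomial responses of $\cN_Y$ of degree at most $d$, and let $j^dg\in\cP_0$ denote the Taylor polynomial at $0$ of a response $g$. We put
$$\rho:=\widehat{t^{d+1}},\qquad\cP:=\rho+\cP_0,\qquad Tg:=\rho+j^dg\in\cP .$$
The affine space $\cP$ is invariant under (\ref{translate}). For $Q\in\cP$, the $a$-th component of $\gamma_Q$ is $\xi_a^{d+1}$ plus terms of lower degree. The complex zeros of $\gamma_Q$ are therefore bounded, locally uniformly in $Q$, and hence finite in number. This is the only purpose of the term $\rho$.

\section{Reduction to polynomial networks}\label{secred}
We now replace smooth responses by polynomial ones without moving any equilibrium.

Recall that the \emph{multiplicity} of a germ $F:(\R^l,0)\to(\R^l,0)$ is $\mu(F):=\dim\R[[x]]/(F)$, and similarly over $\C$. We use two standard facts, see \cite{AGV}.
\begin{itemize}
\item[(M1)] For any $r$, the inequality $\mu(F)>r$ is an algebraic condition on the Taylor polynomial of $F$ of degree $r$. Indeed, by Nakayama's lemma it is equivalent to $\dim\R[[x]]/((F)+\mathfrak m^{r+1})>r$.
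\item[(M2)] If $F$ is analytic, then a small analytic perturbation of $F$ has at most $\mu(F)$ complex zeros near $0$.
\end{itemize}
In the next two results the network and the integer $M\geq1$ are arbitrary, and $e$ and $d$ are defined from $M$ as in (\ref{constants}). For $b\in\R^e$ we write
$$W(t;b):=t^e+b_{e-1}t^{e-1}+\ldots+b_0 .$$

\begin{lemma}\label{division}
Every response $h$ can be written, in the scalar coordinates $u_j$ of $U_\tau$, as
\begin{align}\label{div}
h_\tau(u)=\sum_jW(u_j;b)\,q_{\tau,j}(u;b)+R(h;b)_\tau(u).
\end{align}
Here the $q_{\tau,j}$ are smooth, and $R(h;b)$ is a polynomial response of degree less than $e$ in each variable that depends smoothly on $b$. Both depend linearly and continuously on $h$. If $j^dh=0$, then $R(h;b)=\mathcal O(|b|^2)$.
\end{lemma}
\begin{proof}
Mather's division theorem \cite{Mdiv} states that every $h\in C^\infty(\R)$ can be written as $h(t)=W(t;b)q(t;b)+\sum_{i<e}r_i(b)t^i$, with smooth $q$ and $r_i$ that depend linearly and continuously on $h$. Continuous linear operators preserve smooth dependence on additional parameters. So we can divide by $W(u_1;b)$, divide the coefficients of the remainder by $W(u_2;b)$, and so on. We then average over $G_\tau$. As $G_\tau$ only permutes the $u_j$, this preserves the form of (\ref{div}), and it makes the remainder invariant.

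Suppose that $j^dh=0$. Give each $u_j$ weight $1$ and $b_i$ weight $e-i$, so that $W(u_j;b)$ is homogeneous. Take the terms of a fixed weight at most $d$ in the Taylor series of (\ref{div}) at $(u,b)=(0,0)$. We find that the corresponding part of $R$ lies in the ideal of $\R[u,b]$ generated by the $W(u_j;b)$. The quotient by this ideal is free over $\R[b]$ on the monomials of degree less than $e$ in each $u_j$, so this part of $R$ is zero. Every term of $R$ of degree at most one in $b$ has weight at most $\nu(e-1)+e\leq d$. This proves the last claim.
\end{proof}

We would like to choose $b$ so that the roots of $W$ include the coordinates of all equilibria. The next proposition achieves this by letting $b$ depend on the polynomial response that we are looking for.

\begin{proposition}\label{key}
Let $\cA$ be a finite dimensional affine space of polynomial responses, and let $T$ be a continuous affine retraction of all responses onto $\cA$. Let $P\in\cA$, and let $\Omega\subset X$ be a compact set in which the zeros of $\gamma_P$ have total multiplicity at most $M$. Then there are an analytic map $Q\mapsto b(Q)\in\R^e$, defined near $P$ in $\cA$, a neighborhood of $\Omega$ and a continuous seminorm $\|\cdot\|$ on responses with the following property. If $g$ is a response and $Q$ solves
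\begin{align}\label{fixed}
Q=Tg+R(g-Tg;\,b(Q)),
\end{align}
then on this neighborhood
\begin{align}\label{factor}
\gamma_g(x)=(I+E(x))\,\gamma_Q(x),\quad\mbox{with $E$ smooth and}\ \ |E(x)|\leq\|g-Tg\|\cdot|\gamma_Q(x)| .
\end{align}
If $\Omega=\{0\}$, then $b(P)=0$.
\end{proposition}
\begin{proof}
Let $z\in\Omega$ be a zero of $\gamma_P$ of multiplicity $\mu$. In the ring of analytic germs in $(x,Q)$ at $(z,P)$, let $J$ be the ideal generated by the scalar components $\gamma^1_Q(x),\ldots,\gamma_Q^D(x)$ of $\gamma_Q(x)$. By the Weierstrass preparation theorem, the quotient by $J$ is generated, as a module over the analytic germs in $Q$, by a basis $\epsilon_1,\ldots,\epsilon_\mu$ of the local algebra of $\gamma_P$ at $z$. For each coordinate $\xi_a$ we can thus write
$$\xi_a\epsilon_i\equiv\sum_jc_{ij}(Q)\,\epsilon_j\mod J .$$
Let $w_{a,z}(t;Q)$ be the characteristic polynomial of the matrix $c(Q)$. By the Cayley--Hamilton theorem, $w_{a,z}(\xi_a;Q)\in J$. Also $w_{a,z}(t;P)=(t-\xi_a(z))^\mu$, because $\xi_a-\xi_a(z)$ is nilpotent in the local algebra.

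The product $\prod_{a,z}w_{a,z}(t;Q)^2$ has degree at most $2DM=e$. We multiply it by a power of $t$ to make the degree $e$, and we define $b(Q)$ by calling the result $W(t;b(Q))$. If $\Omega=\{0\}$, this gives $b(P)=0$. For each $a$ we now have an identity
\begin{align}\label{square}
W(\xi_a;b(Q))=\sum_{r,s}\eta_{ars}(x,Q)\,\gamma_Q^r(x)\gamma_Q^s(x)
\end{align}
near each point $(z,P)$. Such an identity holds trivially near points where $\gamma_P\neq0$. A partition of unity yields (\ref{square}), with smooth and bounded $\eta_{ars}$, on a bounded product neighborhood of $\Omega\times\{P\}$.

Now let $Q$ solve (\ref{fixed}) and put $h:=g-Tg$. Then $g-Q=h-R(h;b(Q))$ is the first sum in (\ref{div}). When we substitute $u=\pi_i(x)$, each $u_j$ becomes one of the $\xi_a$. By (\ref{square}), $\gamma_g-\gamma_Q$ is thus a quadratic form in $\gamma_Q$. Its coefficients are smooth and are bounded by a continuous seminorm of $h$. This is (\ref{factor}).
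\end{proof}

Wherever $|E|<1$, the vector fields $\gamma_g$ and $\gamma_Q$ have the same zeros. Since $E$ vanishes at these zeros, the Jacobians there agree as well. We return to the constants (\ref{constants}) and to the space $\cP$ and the map $T$ of Section \ref{secloc}.

\begin{theorem}[Polynomial reduction]\label{reduction}
Let $f$ be a family of $\cN_Y$ such that $\gamma_{f_0}$ has a zero of multiplicity at most $M$ at the origin. Then there are a neighborhood $O$ of $0\in X$, a ball $\Lambda$ around $0\in\R^k$, and for each family $g$ near $f$ a smooth map $Q^g:\Lambda\to\cP$, such that:
\begin{itemize}
\item[i)] $\gamma_{g_\lambda}$ and $\gamma_{Q^g(\lambda)}$ have the same zeros in $O$, with the same Jacobians;
\item[ii)] $Q^g\in C^1(\Lambda,\cP)$ depends continuously on $g$;
\item[iii)] $Q^f(\lambda)=Tf_\lambda+\mathcal O(|\lambda|^2)$.
\end{itemize}
\end{theorem}
\begin{proof}
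Put $P:=Tf_0$. Since $d\geq M$, we have $\mu(\gamma_P)\leq M$ by (M1). We apply Proposition \ref{key} with $\cA=\cP$ and $\Omega=\{0\}$. The right hand side of (\ref{fixed}) lies in $\cP$ because $\nu(e-1)\leq d$. With $g_\lambda$ in place of $g$, it is a smooth function of $(Q,\lambda)$ that depends continuously on the family $g$.

For the family $f$ we have $j^d(f_\lambda-Tf_\lambda)=0$ for all $\lambda$. By Lemma \ref{division} and $b(P)=0$, equation (\ref{fixed}) then reads
$$Q=Tf_\lambda+\mathcal O(|Q-P|^2),$$
uniformly for small $\lambda$. The implicit function theorem provides solutions $Q^g(\lambda)$ that satisfy ii) and iii). Since $\gamma_P(0)=0$, the estimate in (\ref{factor}) gives $|E(x)|<1$ when $x$, $\lambda$ and $g-f$ are small. This proves i).
\end{proof}

\section{The universal diagram}\label{secuniv}
Theorem \ref{reduction} presents local diagrams as pullbacks of the diagram of all polynomial responses. Here we show that a transversal pullback does not change when it is deformed. The arguments are those of stratification theory \cite{GWPL}, \cite{Mnotes}, simplified by the finiteness of the fibers.

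Let $\cU$ be an open semialgebraic subset of a finite dimensional affine space of polynomial responses, and let $\Omega$ be $X$ or a closed ball. We consider
$$\cZ:=\{(x,Q)\in\Omega\times\cU\,|\,\gamma_Q(x)=0\}$$
with its labels or $Y$-labels. These divide $\cZ$ into finitely many semialgebraic sets. We assume that the projection $\pr:\cZ\to\cU$ is proper and has finite fibers, as is the case for $\cU=\cP$ and $\Omega=X$.

\begin{lemma}\label{strat}
The set $\cU$ has a finite Whitney stratification by connected semialgebraic analytic manifolds such that, over each stratum, $\pr$ is a (possibly empty) covering with locally constant labels. Finitely many given semialgebraic subsets of $\cU$ can be made unions of strata. If $\cU=\cP$, $\Omega=X$, we use $Y$-labels and the given subsets are $Y$-invariant, then the strata can be taken $Y$-invariant.
\end{lemma}
\begin{proof}
We construct closed semialgebraic sets $\cU=\cU_n\supset\cU_{n-1}\supset\ldots$ with $\dim\cU_j\leq j$. Given $\cU_j$, let $S_j$ be the set of its points that have a neighborhood $O$ in $\cU_j$ such that:
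\begin{itemize}
\item[a)] $O$ is a $j$-dimensional analytic submanifold, contained in or disjoint from each given subset;
\item[b)] each $S_i$ with $i>j$ is Whitney regular over $O$;
\item[c)] over $O$, the map $\pr$ is a covering with locally constant labels.
\end{itemize}
Each condition is semialgebraic and fails only on a set of dimension less than $j$. For a) this is standard and for b) it is Whitney's theorem, see \cite[Chapter I]{GWPL}. By properness, c) holds near $Q$ if and only if each point of $\pr^{-1}(Q)$ is the center of a ball in $\pr^{-1}(\cU_j)$ on which the label is constant and $\pr$ is an open injection into $\cU_j$. This is a first order formula. That c) holds off a set of dimension less than $j$ follows from Hardt's theorem \cite[Theorem 9.3.2]{BCR}: a continuous semialgebraic map is trivial, compatibly with finitely many semialgebraic subsets, over each piece of some finite semialgebraic partition of its target.

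We put $\cU_{j-1}:=\cU_j\setminus S_j$ and take as strata the connected components of the $S_j$. No choices were made. In the last case of the lemma, the affine maps $(x,Q)\mapsto(x-y,Q^y)$ preserve all data, so each $S_j$ is $Y$-invariant. So are its components, because $Y$ is connected.
\end{proof}

\begin{lemma}\label{isotopy}
Let $Q_\theta(\lambda)\in\cU$ depend smoothly on $\theta\in[0,1]$ and $\lambda$.
\begin{itemize}
\item[i)] Let $\Lambda$ be a closed ball. If all $Q_\theta|_\Lambda$ and $Q_\theta|_{\partial\Lambda}$ are transversal to all strata, then the diagrams of $Q_0$ and $Q_1$ in $\Omega\times\Lambda$ are equivalent.
\item[ii)] Let $\Omega=X$. Suppose that $Q_\theta(0)$ stays in one stratum, to which each $Q_\theta$ is transversal at $\lambda=0$, and let $x(\theta)$ be a continuous curve of zeros of $\gamma_{Q_\theta(0)}$. Then the local diagrams of $Q_0$ at $(x(0),0)$ and of $Q_1$ at $(x(1),0)$ are equivalent.
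\end{itemize}
\end{lemma}
\begin{proof}
In case ii), Whitney regularity implies that all $Q_\theta$ are transversal to all strata for small $\lambda$. In both cases the preimages of the strata therefore form a Whitney stratification in $(\lambda,\theta)$-space. In case i) we intersect it with the interior and the boundary of $\Lambda$. In case ii) we make the line $\lambda=0$ a separate stratum. The function $\theta$ is a submersion on each resulting stratum.

By the Thom--Mather theory \cite[Chapter II]{GWPL}, \cite{Mnotes}, there is then a vector field tangent to the strata, with $\dot\theta=1$, that has a continuous local flow with open domain. In case i) the flow exists for $0\leq\theta\leq1$ by compactness. In case ii) it does so along $\lambda=0$, and hence for small $\lambda$. We obtain an isotopy $\psi_\theta$ of $\Lambda$, or of a neighborhood of $0$ with $\psi_\theta(0)=0$, such that each path $\theta\mapsto Q_\theta(\psi_\theta(\lambda))$ stays in one stratum.

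Lifting these paths to $\cZ$ gives a bijection of diagrams that covers $\psi_1$ and preserves labels. To see that it is continuous, fix $\lambda$. The lifts of its path are finitely many curves $x^1(\theta),\ldots,x^r(\theta)$, and for small $\varepsilon$ they remain more than $3\varepsilon$ apart. By properness, for $\lambda'$ near $\lambda$ and all $\theta$, every point over $Q_\theta(\psi_\theta(\lambda'))$ lies within $\varepsilon$ of some $x^l(\theta)$. A lift for $\lambda'$ that starts within $\varepsilon$ of $x^l(0)$ must therefore end within $\varepsilon$ of $x^l(1)$. Reversing $\theta$ shows that the inverse is continuous too.
\end{proof}

For each $Y$ we now fix a $Y$-invariant stratification of $\cP$ as in Lemma \ref{strat}. When $k=1$, we choose it so that the two invariant algebraic sets in (\ref{discr}) below are unions of strata. This will matter only in Section \ref{secone}.

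\section{Families in general position}\label{secgp}
We can now say which families we consider nondegenerate. Let $m_Y$ be the largest number of cells in a type of $\cN_Y$. For $y\in Y^\circ$, it is at most the number $m$ in Theorem \ref{main}.

\begin{definition}
Let $P\in\cP$ satisfy $\gamma_P(0)=0$ and let $A:\R^k\to\cP_0$ be linear. The pair $(P,A)$ is \emph{good} if
\begin{align}\label{mubound}
\mu(\gamma_P)\leq(k+1)^{\min(D,\,km_Y)}
\end{align}
and $A$ is transversal to the stratum through $P$. Otherwise it is \emph{bad}. A family $f$ of the original network is \emph{in general position} at $(y,\lambda_0)\in Z_f$, with $y\in Y^\circ$, if the value and the derivative of $\lambda\mapsto Tf^y_\lambda$ at $\lambda_0$ form a good pair.
\end{definition}

The goal of this section is the following transversality theorem.

\begin{theorem}\label{generic}
For each compact $K\subset X\times\R^k$, there is an open and dense set $\cG_K$ of families that are in general position at all their equilibria in $K$.
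\end{theorem}

We prepare the proof with two dimension counts. The first limits the degeneracy that a network can force.

\begin{lemma}\label{mult}
In $\cP_*:=\{P\in\cP\,|\,\gamma_P(0)=0\}$, the set where (\ref{mubound}) fails is algebraic of co-dimension at least $k+1$.
\end{lemma}
\begin{proof}
The set is algebraic by (M1). We partition the coordinates $\xi_a$ into \emph{blocks}: a block consists of one fixed component of the states of all cells of one type of $\cN_Y$. Let $r$ be the number of blocks. Each has at most $m_Y$ elements. For a set $B$ of blocks and a polynomial $\varphi$, there is a response $\varphi_B$ whose vector field has components $\varphi(\xi_a)$ in the blocks of $B$ and zero elsewhere.

For a set $B$ of $\min(r,k)$ blocks, let $\delta_B(P)$ be the minor of $D\gamma_P(0)$ obtained by deleting the rows and columns in $B$. The empty minor is $1$. We claim that the common zero set of the $\delta_B$ has co-dimension at least $k+1$. For $r\leq k$ it is empty. For $r>k$, we intersect it with the $r$-dimensional affine spaces
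$$\Big\{P+\sum_\beta s_\beta\,{\rm id}_{\{\beta\}}\ \Big|\ s\in\R^r\Big\}.$$
On such a space, $\delta_B$ is a nonzero polynomial in only the $r-k$ variables $s_\beta$ with $\beta\notin B$. A semialgebraic subset of $\R^r$ of dimension at least $r-k$ projects onto a set with interior in some $r-k$ of the coordinates, and the corresponding $\delta_B$ cannot vanish identically on it. So each intersection has dimension less than $r-k$, which proves the claim.

Now fix $B$ and $P$ with $\delta_B(P)\neq0$. Let $l\leq\min(D,km_Y)$ be the number of coordinates in $B$. Solving the equations outside $B$ for the coordinates outside $B$ reduces $\gamma_P$ to an analytic germ $F:(\R^l,0)\to(\R^l,0)$. Let $\Phi$ be the span of $t,t^2,\ldots,t^{k+1}$. Adding $\varphi_B$ with $\varphi\in\Phi$ to $P$ changes neither $\delta_B$ nor the eliminated equations. Hence
$$\mu(\gamma_{P+\varphi_B})=\mu(F+\varphi^{\times l}),$$
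where $\varphi^{\times l}$ applies $\varphi$ to each coordinate. By (M1), the set
$$\{(a,\varphi)\in\C\times(\Phi\otimes\C)\ |\ \mu(aF+\varphi^{\times l})>(k+1)^l\}$$
is an algebraic cone. It meets $\{a=0\}$ only at the origin, because $\mu(\varphi^{\times l})=({\rm ord}\,\varphi)^l\leq(k+1)^l$ for $\varphi\neq0$. A complex projective variety that misses a hyperplane is finite. Thus (\ref{mubound}) fails at only finitely many points of the $(k+1)$-dimensional affine space $\{P+\varphi_B\,|\,\varphi\in\Phi\}$. These parallel spaces fill $\{\delta_B\neq0\}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{codim}
The bad pairs form a semialgebraic subset of $\cP\times{\rm Hom}(\R^k,\cP_0)$ of co-dimension at least $\dim Y+k+1$.
\end{proposition}
\begin{proof}
The condition $\gamma_P(0)=0$ says that the constant term of $P_c$ vanishes for each type $c$. As $\sim$ refines $\bowtie$, the co-dimension of $\cP_*$ in $\cP$ is at least $\dim Y$. Lemma \ref{mult} therefore takes care of the pairs that violate (\ref{mubound}).

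Next, let $S$ be a stratum of co-dimension $s\geq1$. Since $S$ is $Y$-invariant, we have a map
$$Y\times(S\cap\cP_*)\to S,\qquad(y,P)\mapsto P^{-y}.$$
Its fibers are finite, because $y$ is one of the finitely many zeros of $\gamma_{P^{-y}}$. So $S\cap\cP_*$ has co-dimension at least $\dim Y+s$ in $\cP$. For fixed $P\in S$, the maps $A$ that are not transversal to $S$ have co-dimension $\max(k-s+1,0)$. The sum is at least $\dim Y+k+1$.
\end{proof}

The sets $Y^\circ$ are not closed, so treating them one at a time would not give an open set of families. Interpolation lets us treat them all at once.

\begin{proof}[Proof of Theorem \ref{generic}]
For $x\in X$, consider Hermite interpolation in one variable at the nodes $\xi_1(x),\ldots,\xi_D(x)$, each repeated $d+1$ times. In Newton's formula for the interpolant, the divided differences are integrals of derivatives over simplices. So the interpolant depends smoothly on $x$, also when nodes collide, and continuously on the function.

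Let $\cI_xf$ be the result of applying this operator in each scalar variable of each $f_\tau$. This commutes with permutations of the variables. Hence $\cI_x$ is a projection onto the finite dimensional space $\cH$ of polynomial responses of the original network of degree less than $D(d+1)$ in each variable. The derivatives of order at most $d$ of $f$ and $\cI_xf$ agree at every point all of whose coordinates are nodes, and in particular at the points $\pi_i(x)$. Thus
\begin{align}\label{samejet}
j^d(\cI_yf)^y=j^df^y\quad\mbox{for}\ y\in Y^\circ .
\end{align}
Together with Lemma \ref{realize}, this shows that the linear map $H\mapsto j^dH^y$ from $\cH$ to $\cP_0$ is onto for each $y\in Y^\circ$.

Let $\cB\subset X\times\cH^{k+1}$ consist of the $(y,H_0,\ldots,H_k)$ for which the family $H_0+\sum\lambda_lH_l$ has an equilibrium at $(y,0)$ and is not in general position there. This set is semialgebraic. Applying Proposition \ref{codim} over each $Y^\circ$, we find that
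$$\dim\overline{\cB}=\dim\cB\leq\dim\cH^{k+1}-k-1 .$$
For a family $f$ we define the smooth map
$$\Theta_f(x,\lambda):=(x,\ \cI_xf_\lambda,\ \cI_x\partial_{\lambda_1}f_\lambda,\ \ldots,\ \cI_x\partial_{\lambda_k}f_\lambda),$$
and we put $\cG_K:=\{f\,|\,\Theta_f(K)\cap\overline{\cB}=\emptyset\}$. This set is open. By (\ref{samejet}), its elements are in general position at all equilibria in $K$.

To prove density, consider $g=f+C_0+\sum\lambda_lC_l$ with $C\in\cH^{k+1}$. If $\Theta_g(x,\lambda)=(x,H_0,\ldots,H_k)$, then
$$C_l=H_l-\cI_x\partial_{\lambda_l}f_\lambda\ \ (l\geq1)\quad\mbox{and}\quad C_0=H_0-\cI_xf_\lambda-\sum\lambda_lC_l .$$
The $C$ with $g\notin\cG_K$ therefore lie in a smooth image of $\overline{\cB}\times\R^k$. The latter is a finite union of manifolds of dimension less than $\dim\cH^{k+1}$. So $g\in\cG_K$ for almost every $C$.
\end{proof}

\section{Finiteness and stability}\label{secproofs}
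It remains to combine the previous sections.

\begin{proof}[Proof of Theorem \ref{main}]
We take $\cG_K$ from Theorem \ref{generic} and prove i)--iv) at every equilibrium $(y,\lambda_0)$ at which a family is in general position. By Section \ref{secloc}, we may translate this point to $(0,0)$ and work with a family $f$ of $\cN_Y$. Let $(P,A)$ be its good pair and $S$ the stratum of $P$.

Since $\mu(\gamma_P)\leq M$, Theorem \ref{reduction} applies, and $f$ has the same local diagram as $Q^f(\lambda)=P+A\lambda+\mathcal O(|\lambda|^2)$. Statement iv) now follows from (\ref{mubound}) and (M2). Applying Lemma \ref{isotopy} ii) to the linear homotopy from $Q^f$ to $P+A\lambda$, we also obtain:
\begin{itemize}
\item[($*$)] The local diagram of $f$ is equivalent to that of $P+A\lambda$ at $(0,0)$.
\end{itemize}

For iii), let $C$ be the Taylor polynomial of degree $d+1$ of $g-f$ in $(u,\lambda)$. Then $\gamma_C$ is the Taylor polynomial of $\gamma_g-\gamma_f$, which is zero. So $g-C$ has the same vector field as $g$ and the same pair $(P,A)$ as $f$, and ($*$) applies to both.

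For i), let $(P',A')$ be a good pair near $(P,A)$ with $P'\in S$. We join the two by a short smooth path $(P_\theta,A_\theta)$ with $P_\theta\in S$. Transversality persists along it. Because $\pr$ is a covering over $S$, the lift $x(\theta)$ that starts at $0$ is the only zero of $\gamma_{P_\theta}$ near $0$, so it ends at $0$. By Lemma \ref{isotopy} ii), the equivalence class in ($*$) is thus locally constant on the set of good pairs with $P\in S$. This set is semialgebraic, so it has finitely many components.

For each $Y$, each $S$ and each component, we choose one pair in it and one point $y\in Y^\circ$. By the surjectivity noted after (\ref{samejet}), some polynomial family $H_0+\sum\lambda_lH_l$ of the original network has this pair at $(y,0)$. These are our models. They are in general position at their marked points.

For ii), let $g$ be near $f$ and put $Q_\theta:=(1-\theta)Q^f+\theta Q^g$. These maps are $C^1$-close to $Q^f$. Choose a subspace of $\R^k$ that $A$ maps isomorphically onto a complement of the tangent space of $S$. By the implicit function theorem, it contains a smooth curve $\lambda(\theta)$ with $\lambda(0)=0$, such that $Q_\theta$ meets $S$ transversally at $\lambda(\theta)$. Let $x(\theta)$ be the lift of $Q_\theta(\lambda(\theta))$ that starts at $0$. Both curves shrink to the origin as $g\to f$. Lemma \ref{isotopy} ii), applied to $Q_\theta(\lambda+\lambda(\theta))$, and Theorem \ref{reduction} i) show that the local diagram of $g$ at $(x(1),\lambda(1))$ is equivalent to that of $f$.
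\end{proof}

For the global theorem we use Proposition \ref{key} in the original network.

\begin{proof}[Proof of Theorem \ref{global}]
The set of families with the stated property is open by definition, so we must prove density. We may approximate a given family by a polynomial one and add a small multiple of $\widehat{t^r}$, with $r$ larger than its degree. It thus suffices to treat a polynomial family $P_\lambda$ of degree $r$ for which the complex zeros of each $\gamma_{P_\lambda}$ are isolated and have total multiplicity $r^D$.

In this proof we take $M:=r^D$ and $e:=2DM$. Let $\cA$ be the space of responses of degree at most $\nu e$, and $T$ the Taylor projection onto it. Let $\cU\subset\cA$ consist of the $Q$ for which $\gamma_Q$ has no zero on $\partial\Omega$ and no zero of multiplicity greater than $M$ in $\Omega$. By (M1) and the compactness of $\Omega$, this set is open and semialgebraic. It contains $P_\lambda$ for $\lambda\in\Lambda$, and Section \ref{secuniv} applies to it.

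Fix $\lambda_0\in\Lambda$ and apply Proposition \ref{key} to $P_{\lambda_0}$ and $\Omega$. For $g=P_\lambda$, the right hand side of (\ref{fixed}) does not depend on $Q$. So for $\lambda$ near $\lambda_0$ and families $g$ near $P$, equation (\ref{fixed}) has a smooth solution $Q(\lambda)$. It depends continuously on $g$ in the $C^1$-topology, and it equals $g_\lambda$ if $g$ takes values in $\cA$. Since $\|g_\lambda-Tg_\lambda\|$ is small, we can invert (\ref{factor}) on $\Omega$ to get
$$\gamma_{Q(\lambda)}=(I+E')\,\gamma_{g_\lambda},\quad\mbox{where}\ |E'|<1\ \mbox{and}\ E'=0\ \mbox{at the zeros of}\ \gamma_{g_\lambda}.$$
These properties are preserved under convex combinations of the $Q(\lambda)$. A finite partition of unity on $\Lambda$ therefore produces, for all $g$ near $P$, a smooth map $Q^g:\Lambda\to\cU$ with the same diagram as $g$ in $\Omega\times\Lambda$. It depends continuously on $g$, and $Q^g=g$ when $g$ takes values in $\cA$.

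By Sard's theorem, there are arbitrarily small $C\in\cA$ such that $f:=P+C$ is transversal to all strata, on $\Lambda$ and on $\partial\Lambda$. Transversality to a Whitney stratification on a compact set is a $C^1$-open condition. For $g$ near $f$, Lemma \ref{isotopy} i) thus applies to $(1-\theta)f+\theta Q^g$. Hence $f$ and $g$ have equivalent diagrams.
\end{proof}

\section{Bifurcations with one parameter}\label{secone}
When $k=1$, the feature that sets network bifurcations apart is the rate at which their branches grow. A homeomorphism need not preserve this rate. We now show that the growth rates are nevertheless part of the finite classification.

\subsection{Branches and growth rates}
We write $a\asymp b$ when $a/b$ is bounded away from zero and infinity as $\lambda\to\lambda_0$.

\begin{theorem}\label{onepar}
Let $k=1$, let $f\in\cG_K$ and $(y,\lambda_0)\in Z_f\cap K$, and let $m$ be as in Theorem \ref{main}. Near $(y,\lambda_0)$, the diagram consists of this point and of disjoint branches $\lambda\mapsto x(\lambda)$, at most $2^m$ on either side of $\lambda_0$. Each branch has the following properties.
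\begin{itemize}
\item[i)] Its equilibria are hyperbolic and have a constant label.
\item[ii)] It is a smooth function of $|\lambda-\lambda_0|^{1/q}$, up to and including its endpoint, for some integer $q\leq2^m$.
\item[iii)] There are positive integer multiples $\alpha_i$ and $\beta_{ij}$ of $1/q$ such that
$$|x_i(\lambda)-y_i|+|\lambda-\lambda_0|\asymp|\lambda-\lambda_0|^{\alpha_i},$$
and such that, whenever $y_i=y_j$,
$$\mbox{either}\quad x_i(\lambda)\equiv x_j(\lambda)\quad\mbox{or}\quad|x_i(\lambda)-x_j(\lambda)|\asymp|\lambda-\lambda_0|^{\beta_{ij}} .$$
\end{itemize}
The equivalences in Theorem \ref{main} preserve all $\alpha_i$ and $\beta_{ij}$. In particular, a network has only finitely many generic growth exponents, and none is smaller than $2^{-N}$.
\end{theorem}

We first specify the algebraic sets announced in Section \ref{secuniv}. For a linear form $\ell$ on $X$ and $Q\in\cP$, let $\chi_\ell(t;Q)$ be the characteristic polynomial of multiplication by $\ell$ on $\R[x]/(\gamma_Q)$. The monomials with all exponents at most $d$ form a basis of this algebra, and in this basis the matrix of $\ell$ is polynomial in $Q$. The roots of $\chi_\ell$ are the values of $\ell$ at the complex zeros of $\gamma_Q$.

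We consider the polynomials $\chi_\ell$ for $\ell$ a coordinate, and $t\chi_\ell$ for $\ell$ a component of $x_i-x_j$ with $i\bowtie j$. Let $\Delta(Q)$ be the squarefree part of the product of the discriminants of their squarefree parts. Replacing $Q$ by $Q^y$ shifts all roots of each polynomial by the same amount $-\ell(y)$, which is zero in the second case. Hence the sets
\begin{align}\label{discr}
\{\Delta=0\}\quad\mbox{and}\quad\{\Delta=0,\ {\rm d}\Delta=0\}
\end{align}
are $Y$-invariant. The second has co-dimension at least two, because $\Delta$ is squarefree.

\begin{proof}[Proof of Theorem \ref{onepar}]
As before, we move $(y,\lambda_0)$ to the origin and replace $f$ by the curve $Q^f$. This curve is transversal to the stratum $S$ of $P=Q^f(0)$, so $S$ has co-dimension zero or one.

We first claim that a zero $x$ of $\gamma_Q$ is hyperbolic if $Q$ lies in an open stratum. Choose a polynomial $\varphi$ of degree less than $2D$ with $\varphi=0$ and $\varphi'=1$ at all the numbers $\xi_a(x)$. Then $x$ is a zero for $Q+\varepsilon\widehat\varphi\in\cP$, with Jacobian $D\gamma_Q(x)+\varepsilon I$. Its label is constant for small $\varepsilon$, so no eigenvalue lies on the imaginary axis.

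If $S$ is open, the local diagram is therefore one smooth curve of hyperbolic equilibria with a constant label. The statements then hold with $q=\alpha_i=1$.

Assume that $S$ has co-dimension one. There are analytic coordinates $(s,z)$ centered at $P$ such that $S=\{z=0\}$ and such that, in a complex polydisc, $\Delta\neq0$ whenever $z\neq0$. This is clear if $\Delta(P)\neq0$. Otherwise $S$ lies in the first set of (\ref{discr}) and misses the second, and we take $z=\Delta$. Each real half-neighborhood $\{\pm z>0\}$ lies in an open stratum. Over it, $\cZ$ consists of disjoint sheets of hyperbolic zeros with constant labels.

Substitute $z=\pm v^q$. For suitable $q$ the roots of our polynomials have no monodromy around $v=0$. Being bounded, they are holomorphic in $(s,v)$. Moreover:
\begin{itemize}
\item[($**$)] The difference of two distinct roots of one polynomial vanishes at most on $\{v=0\}$. It is therefore a power of $v$ times a nowhere vanishing function.
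\end{itemize}
Each coordinate of a sheet is a continuous choice of root, so the sheet is the restriction to $v>0$ of a holomorphic map $x(s,v)$. Along $Q^f$ we have $s=\mathcal O(\lambda)$, while $v$ is $|\lambda|^{1/q}$ times a positive smooth function of $\lambda$. The branches are the restrictions to $Q^f$ of the sheets with $x(0,0)=0$. This proves i) and the smoothness in ii). Their number is bounded by Theorem \ref{main} iv).

For such a sheet and $\zeta^q=1$, the maps $x(s,\zeta v)$ give complex zeros near $0$ of the same $\gamma_Q$. By (\ref{mubound}) and (M2), at most $2^m$ of these maps are distinct. So $x$ is invariant under a group of roots of unity of index at most $2^m$. Replacing $v$ by a power of itself, we may assume that $q\leq2^m$. This proves ii).

Let $i\bowtie j$. A component $\ell$ of $x_i-x_j$ is a root of $t\chi_\ell$, and so is $0$. By ($**$), it is identically zero or $v^p$ times a nowhere vanishing function, where $p\geq1$. The least $p/q$ over the components is $\beta_{ij}$.

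Next, write a coordinate of the sheet as $\xi(s,v)=\sum c_p(s)v^p$, and let $\zeta$ be a primitive $q$-th root of unity. Applying ($**$) to $\xi(s,v)-\xi(s,\zeta v)$ shows that the first nonzero $c_p$ with $q\nmid p$, if there is one, vanishes nowhere. Along any curve transversal to $S$, the terms with $q\,|\,p$ vary by $\mathcal O(\lambda)$. So $|\lambda|$ plus the absolute variation of $\xi$ is of order $|\lambda|^{\min(1,p/q)}$, or of order $|\lambda|$ if there is no such $p$. The least of these exponents over the coordinates of cell $i$ is $\alpha_i$. This proves iii).

The exponents just found depend only on the sheet, and not on the point of $S$ or the transversal curve. The equivalences in the proof of Theorem \ref{main} move the base point along $S$ and carry each branch along in its sheet. They therefore preserve the exponents.
\end{proof}

\subsection{Sharpness of the bounds}
The bound in Theorem \ref{main} iv) is attained for all $k$ and $N$. Take $N$ uncoupled scalar cells of one type, so that $\dot x_i=f_\lambda(x_i)$, with
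$$f_\lambda(t)=t^{k+1}+\lambda_kt^{k-1}+\ldots+\lambda_2t+\lambda_1 .$$
Every nearby family has a versally unfolded root of order $k+1$, which splits into $k+1$ real roots for suitable parameters. Then $(k+1)^N$ equilibria emerge from one synchronous state, and $D=m=N$. For $k=1$ this gives $2^N$ branches.

\subsubsection*{The running example once more}
In Example \ref{running}, consider
$$f_\lambda(u_1,u_2,u_3)=\lambda u_1+u_1^2-\tfrac12(u_2+u_3).$$
The first two equations form a closed system that is symmetric under the exchange of $x_1$ and $x_2$. Its eigenvalues at the origin are $\lambda$ and $\lambda-1$, and for $\lambda<0$ it has the equilibrium
$$x_1=\tfrac12\big(-\lambda-\sqrt{\lambda^2-2\lambda}\,\big),\qquad x_2=\tfrac12\big(-\lambda+\sqrt{\lambda^2-2\lambda}\,\big).$$
This is a nondegenerate pitchfork, so it persists in every nearby family. After translating the perturbed pitchfork point to the origin, we have $f_0(0)=\partial_1f_0(0)=0$, and there is a branch with $0<x_2\asymp|\lambda|^{1/2}$. For $i\geq3$, the equation $f_\lambda(x_i,x_{i-1},x_{i-1})=0$ is equivalent to
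$$x_{i-1}=c\,x_i^2+\mathcal O(|\lambda|+|x_i|^3),\quad\mbox{with $c$ close to $1$}.$$
By induction, the branch extends to all cells with $0<x_i\asymp|\lambda|^{1/2^{i-1}}$. The exponent $\alpha_N=2^{1-N}$ thus occurs for an open set of families.

The smallest generic growth exponent among all networks with $N\geq2$ cells therefore lies between $2^{-N}$ and $2^{1-N}$. We do not know its exact value.

\end{document}
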